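\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Newt}{\mathcal{N}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\ut}{\widetilde{u}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}
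\title[Degenerate points]{Asymptotics of coefficients of multivariate generating functions: degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a generating function $F=G/H^p$ in $d$ variables, with $G$ and $H$ holomorphic. Raichev and Wilson found every term of the asymptotic expansion of the coefficients $F_{n\alpha}$ at a smooth, strictly minimal critical point, provided that the point is nondegenerate or $d=2$. We obtain a full expansion in powers of $n$ and $\log n$, with a formula for its terms, at every minimal point, whatever its geometry, for all complex $p$ and all real directions. At smooth points whose phase is nondegenerate for its Newton polyhedron we give a closed formula, a sum over facets. When the Hessian has corank at most three, and so at every strictly minimal smooth critical point if $d\le4$, we identify the leading term and prove that it is nonzero if $G$ is nonzero at the point. Our description of the leading term fails in corank four.
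\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that the generating function $\sum_{\beta\in\N^d}F_\beta x^\beta$ has the form $F=G/H^p$ with $G$ and $H$ holomorphic. Pemantle and Wilson \cite{PW02} showed how to read off the asymptotics of $F_{n\alpha}$ from a smooth, strictly minimal critical point $c$ of the variety $H=0$. Raichev and Wilson \cite[Theorems 3.2 and 3.3]{RW08} made every term of the expansion explicit for positive integers $p$. For $d\ge3$ both papers assume that the Hessian of a certain phase function is nonsingular.

Later work treats particular singular geometries, such as multiple points \cite{PW04,RW11} and quadratic cone points \cite{BP11}, and algebraic and logarithmic singularities in two variables \cite{Gre18,GL24}. To our knowledge the general smooth point theorems, including those of \cite{PW10,PWM24}, still require a nonsingular Hessian when $d\ge3$. The related local limit theorems for convolution powers \cite{RS17,ARV26} allow some degenerate phases, essentially those with a weighted homogeneous principal part whose real part is positive definite. For rational $F$ over $\overline{\Q}$ and integral $\alpha$, the existence of an expansion in powers of $n$ and $\log n$ follows from the theory of $G$-functions \cite{Gar09}. That argument gives no formula for the terms, and it does not cover transcendental $F$ or irrational directions.

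We prove three results.
\begin{enumerate}
\item Theorem~\ref{general} gives a full expansion, with a formula for its terms, assuming only that $c$ is minimal. Smoothness, strict minimality, isolation and nondegeneracy are all dropped, $p$ may be complex, and the direction may be irrational. The formula uses a resolution of singularities.
\item Theorem~\ref{newton} gives a closed formula for all terms at a large class of degenerate smooth points in any dimension. Its data are Taylor coefficients and one family of integrals for each facet of a Newton polyhedron. It covers both main theorems of \cite{RW08}.
\item Theorem~\ref{leading} determines the true leading term at every strictly minimal smooth critical point with $G(c)\ne0$ whose Hessian has corank one, two or three. No Newton condition is needed. Cancellation has to be ruled out here, because the phase is complex.
\end{enumerate}
Minimality remains a hypothesis throughout. In the generality of Theorem~\ref{general} all the terms may cancel, as they must when $c$ is irrelevant to the direction.

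Our methods have several sources. The use of resolution to continue complex powers is due to Atiyah \cite{Ati70} and to Bernstein and Gelfand. For real and purely imaginary phases, the resulting expansions, the role of the Newton polyhedron, and nonvanishing when the exponent is less than one are classical \cite{Var76,AGV88}; see \cite{DNS05,Gbl08} for leading coefficients. Subdividing a fan without new rays is an idea of Denef and Sargos \cite{DS89}. Sums over facets appear for Laplace integrals in \cite{PK01}, and in physics as the expansion by regions \cite{BS98,PS11}, which P\~oldaru \cite{Pol26} derived by Mellin transforms for powers of polynomials with positive coefficients. The positivity in Lemma~\ref{splitting} is an analytic form of a lemma of Melin and Sj\"ostrand \cite{MS75}. The phases we need are neither real nor imaginary, and their facet polynomials may have real zeros, so we prove the required integral theorems in full.

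Section~\ref{sec:notation} fixes notation. Section~\ref{sec:full} contains the two expansions and Section~\ref{sec:leading} the leading term. Section~\ref{sec:examples} gives examples. The results on Fourier--Laplace integrals used in the proofs are collected in Section~\ref{sec:analysis}.

\section{Notation and definitions}\label{sec:notation}

We write $\N=\{0,1,\dots\}$, $\N_+=\N\setminus\{0\}$, $\R_+=(0,\infty)$ and $\one=(1,\dots,1)$. We use multi-index notation, including $|t|^z=\prod_j|t_j|^{z_j}$, $dy/y=\prod_j dy_j/y_j$ and $c\me^{\mi\theta}=(c_j\me^{\mi\theta_j})_j$. Inequalities between vectors are componentwise. The rising factorial is $r^{\overline k}=r(r+1)\cdots(r+k-1)$, and $[t^a]u$ is the coefficient of $t^a$ in $u$. Powers of numbers in the closed right half-plane are principal.

The constant term of a Laurent series at $\epsilon=0$ is denoted by $\CT_\epsilon$. It is the mean over a small circle. In each dimension we fix a real vector $\nu$ whose entries are linearly independent over $\Q$, so that no line $z+\epsilon\nu$ lies in a hyperplane with rational normal.

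Let $c\in\C^d$ have nonzero coordinates, and let $G$ and $H$ be holomorphic near the closed polydisc $\{|x_j|\le|c_j|\}$. Let $\V$ be the zero set of $H$, and suppose $c\in\V$.

\begin{definition}
The point $c$ is \textbf{minimal} if $\V$ misses the open polydisc, and \textbf{strictly minimal} if $\V$ meets the closed polydisc only in $c$. It is \textbf{smooth} if $\nabla H(c)\ne0$. A smooth point is \textbf{critical} for $\alpha$ if $(c_j\del_jH(c))_j$ is a multiple of $\alpha$.
\end{definition}

For minimal $c$ and $p\in\C$ we fix a branch of $\log H$ on the open polydisc and put $F=G\me^{-p\log H}=\sum_\beta F_\beta x^\beta$. This branch extends continuously to the closed polydisc minus $\V$.

\begin{definition}\label{coefficients}
Let $K\in\N^m$ and $\zeta\in\C^m$. For $K_j>0$ and $l\in\N$ put
\[
s_{jl}(\zeta)=(\zeta_j+l)/K_j .
\]
Call $\zeta$ \textbf{regular} if no $\zeta_j$ lies in $-\N$ and the numbers $s_{jl}(\zeta)$ are pairwise distinct. If $B\in C_c^\infty([0,\infty)^m)$, and $w$ is smooth and nonzero with $\Re w\ge0$ near $\supp B$, put
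\begin{equation}\label{Cjl}
C_{jl}(\zeta)=\frac{\Gamma(s)}{K_j\,l!}\int_{\R_+^{m-1}}\del_j^l(Bw^{-s})\Big|_{y_j=0}\prod_{i\ne j}y_i^{\zeta_i-sK_i}\frac{dy_i}{y_i},\qquad s=s_{jl}(\zeta).
\end{equation}
The integral is defined by analytic continuation in the exponents, that is, by integration by parts.
\end{definition}

\section{The full asymptotic expansion}\label{sec:full}

We begin with an arbitrary minimal point. Let $\mathbb T=(\R/2\pi\mathbb Z)^d$ and $\Theta=\{\theta\in\mathbb T:H(c\me^{\mi\theta})=0\}$.

\begin{definition}\label{charts}
Let $\alpha\in\R^d\setminus\{0\}$. A \textbf{chart} consists of a point $\theta\in\Theta$, a real-analytic map $\varpi:[0,1]^d\to\R^d$ with $\varpi(0)=0$, and a function $\chi\in C_c^\infty([0,1)^d)$, such that
\[
\alpha\cdot\varpi(y)=y^Kv(y),\qquad H(c\me^{\mi(\theta+\varpi(y))})=y^QH_0(y),\qquad|\det\varpi'(y)|=y^{M-\one}b(y).
\]
Here $K,Q\in\N^d$ and $M\in\N_+^d$. The functions $v$, $H_0$, $b$ are analytic without zeros, and for some $i$ so is $K_iv+y_i\del_iv$.

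A finite family of charts is a \textbf{system} if there is $\psi\in C^\infty(\mathbb T)$, equal to $1$ near $\Theta$, such that for all continuous $\phi$
\[
\int_{\mathbb T}\psi\phi=\sum_{\text{charts}}\int\chi(y)\,\phi(\theta+\varpi(y))\,|\det\varpi'(y)|\,dy .
\]
To a chart, an exponent $p$ and a vector $\gamma\in\R^d$ we attach $w=\mi v$ and
\[
B_{p,\gamma}(y)=(2\pi)^{-d}\chi(y)b(y)\,G(c\me^{\mi(\theta+\varpi(y))})\,\me^{-p\log H_0(y)-\mi\gamma\cdot\varpi(y)},
\]
where the branch is fixed by $\log H=Q\cdot\log y+\log H_0$ on $(0,1)^d$.
\end{definition}

\begin{theorem}\label{general}
Let $d\ge1$, $p\in\C$ and $\alpha\in\R^d\setminus\{0\}$, and let $c$ be minimal. Then a system of charts exists. Let $n\to\infty$ through the reals, and let $\beta\in\N^d$ vary so that $\gamma=\beta-n\alpha$ stays bounded. For every system and every $R>0$,
\begin{equation}\tag{$\star$}
F_\beta=c^{-\beta}\Bigg[\sum_{\text{charts}}\me^{-\mi\beta\cdot\theta}\sum_{j,l}\CT_\delta\CT_\epsilon\Big(C_{jl}(\zeta)\,n^{-s_{jl}(\zeta)}\Big)+O(n^{-R})\Bigg].
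\end{equation}
Here $\zeta=M-(p+\delta)Q+\epsilon\nu$, and $C_{jl}$ is formed from $B_{p+\delta,\gamma}$ and $w$. The inner sum runs over the finitely many $j,l$ with $K_j>0$ and $\Re q_{jl}\le R$, where
\[
q_{jl}=(M_j-pQ_j+l)/K_j\in\Q+\Q p .
\]
Its $(j,l)$ term is $n^{-q_{jl}}$ times a polynomial in $\log n$ of degree at most $d$, whose coefficients depend on $\beta$ and $n$ only through $\gamma$.
\end{theorem}

If $c$ is strictly minimal then $\Theta=\{0\}$ and the oscillating factors disappear. As a check, for $F=(1-x)^{-p}$ two charts $\varpi(y)=\pm ay$, with $a>0$ small, give the terms $(2\pi)^{-1}\Gamma(1-p)\me^{\pm\mi\pi(p-1/2)}n^{p-1}$. Their sum is $n^{p-1}/\Gamma(p)$.

At a smooth point the charts can often be eliminated. The next definition recalls the functions used in \cite{RW08}.

\begin{definition}\label{functions}
The \textbf{smooth setting} is the following: $d\ge2$, $m=d-1$, $p\in\N_+$, $\alpha\in\N_+^d$, and $c$ is strictly minimal, smooth and critical for $\alpha$. Near $c$ write $\V$ as a graph $x_d=h(x_1,\dots,x_m)$. With $E(t)=(c_j\me^{\mi t_j})_{j\le m}$, put
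\begin{align*}
\gt(t)&=\log\frac{h(E(t))}{c_d}+\mi\sum_{j\le m}\frac{\alpha_j}{\alpha_d}t_j,\\
\ut_j(t)&=\lim_{y\to h(E(t))}(-y)^{j-p}\del_y^j\Big(\big(y-h(E(t))\big)^pF(E(t),y)\Big)\qquad(0\le j<p).
\end{align*}
\end{definition}

These functions are analytic near $0\in\R^m$, and $\ut_0(0)=G(c)/(-c_d\del_dH(c))^p$. We have $\gt(0)=0$. Criticality gives $\gt'(0)=0$, and strict minimality gives $\Re\gt(t)>0$ for small $t\ne0$.

\begin{definition}\label{polyhedron}
Let $g=\sum g_at^a$ be analytic near $0\in\R^m$, with $g(0)=0$ and $\Re g>0$ elsewhere. Its Newton polyhedron $\Newt$ is the convex hull of $\bigcup_{g_a\ne0}(a+[0,\infty)^m)$; it meets every coordinate axis. For a compact face $\tau$ put $g_\tau=\sum_{a\in\tau}g_at^a$. We call $g$ \textbf{Newton nondegenerate} if no $g_\tau$ has a critical point in $(\R\setminus\{0\})^m$.

Write each compact facet as $\sigma=\{a\in\Newt:\rho_\sigma\cdot a=N_\sigma\}$ with $\rho_\sigma\in\N_+^m$ primitive. For $u$ analytic near $0$ and $k\in\N$ define
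\begin{align*}
\Phi_\sigma(a,z)&=\int_{\R^m}t^a|t|^{z-\one}\me^{-g_\sigma(t)}\,dt,\\
L_{\sigma,k}(u,z)&=\sum_{l=0}^k\frac{(-1)^l}{l!}\sum_{\substack{a\in\N^m\\ \rho_\sigma\cdot a=k+lN_\sigma}}[t^a]\big(u\,(g-g_\sigma)^l\big)\;\Phi_\sigma(a,z).
\end{align*}
\end{definition}

The integral $\Phi_\sigma$ is oscillatory. In each orthant we substitute $|t_j|=\me^{x_j}$, insert compactly supported cutoffs in $x$ that tend to $1$ and have uniformly bounded derivatives, and pass to the limit. Theorem~\ref{FLnewton} shows that the limit exists when $a+\Re z$ is interior to the cone spanned by $\sigma$, and that it continues meromorphically in $z$.

\begin{theorem}\label{newton}
In the smooth setting, suppose that $g=\gt\circ\Psi$ is Newton nondegenerate for some real-analytic change of coordinates $\Psi$ fixing $0$. Put $u_j=(\ut_j\circ\Psi)|\det\Psi'|$ and $\omega=\alpha_dn$. Then for every $R>0$, as $n\to\infty$,
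\begin{multline}\tag{$\dagger$}
F_{n\alpha}=c^{-n\alpha}\Bigg[(2\pi)^{1-d}\sum_{j=0}^{p-1}\frac{(\omega+1)^{\overline{p-1-j}}}{(p-1-j)!\,j!}
\sum_\sigma\sum_{0\le k<RN_\sigma}\CT_\epsilon\Big(\omega^{-(\rho_\sigma\cdot z+k)/N_\sigma}L_{\sigma,k}(u_j,z)\Big)\\
+O(n^{p-1-R})\Bigg],
\end{multline}
where $z=\one+\epsilon\nu$ and $\sigma$ runs over the compact facets of $\Newt$.
\end{theorem}

\begin{remark}\label{simplicial}
Suppose $g_\sigma=\sum_{i=1}^mb_it^{v_i}$ has exactly $m$ terms, and write $a+z=\sum\eta_iv_i$. The substitution $t\mapsto(t^{v_i})_i$ shows that the positive orthant contributes
\begin{equation}\label{gammas}
|\det(v_1,\dots,v_m)|^{-1}\prod_{i=1}^m\Gamma(\eta_i)\,b_i^{-\eta_i}
\end{equation}
to $\Phi_\sigma(a,z)$. The other orthants are handled by changing signs. So if all compact facets are of this kind, every term of $(\dagger)$ is expressed through the gamma function and its derivatives.
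\end{remark}

\begin{remark}
For $d=2$ the Newton condition always holds. If $\det\gt''(0)\ne0$, a generic real linear $\Psi$ makes all principal minors of $g''(0)$ nonzero. Then $g$ is Newton nondegenerate, with one compact facet, and the $\Phi_\sigma(a,\one)$ are Gaussian moments. Thus Theorem~\ref{newton} covers Theorems 3.2 and 3.3 of \cite{RW08}.
\end{remark}

The proof of Theorem~\ref{general} has three steps: (1) construct the charts; (2) write $c^\beta F_\beta$ as an integral over the torus through $c$ when $p<0$, and continue the resulting chart integrals in $p$; (3) expand these integrals at regular exponents and average.

\begin{lemma}[Step 1]\label{exist}
If $c$ is minimal, a system of charts exists.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$ and apply Theorem~\ref{Hironaka} at $t=0$ to the function
\[
(\alpha\cdot t)\,|H(c\me^{\mi(\theta+t)})|^2,
\]
which is real analytic and not identically zero. Take coordinates $y$ centred at a point of $\varpi^{-1}(0)$. Each factor of a monomial times a unit is again of that form. Hence $\alpha\cdot\varpi=y^Kv$, and $|H|^2$ pulls back to $y^{2Q}$ times a unit. The pullbacks of $\Re H$ and $\Im H$ are then $O(|y^Q|)$, so they are divisible by $y^Q$. Thus $H$ pulls back to $y^QH_0$ with $H_0(0)\ne0$.

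Since $\varpi(0)=0$, some $K_i$ is positive, and then $K_iv+y_i\del_iv\ne0$ near $0$. Shrink and rescale the coordinate cube accordingly.

By properness, finitely many such open cubes cover the preimage of a neighbourhood of $t=0$. Finitely many of these neighbourhoods cover $\Theta$. Take a partition of unity near $\Theta$ subordinate to them, pull it back, and refine it by partitions of unity subordinate to the cubes. Finally cut each cube into orthants and reflect. The integral identity is the change of variables formula, since $\varpi$ is an isomorphism off a null set.
\end{proof}

\begin{lemma}[Step 2]\label{continuation}
For a chart put $J(\zeta,p)=\int y^\zeta B_{p,\gamma}(y)\,\me^{-ny^Kw(y)}dy/y$, continued meromorphically in $\zeta$. For fixed $\beta$ and $n$, as meromorphic functions of $p$,
\[
c^\beta F_\beta=\sum_{\text{charts}}\me^{-\mi\beta\cdot\theta}J(M-pQ,p)+\mathcal E_\beta(p).
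\]
Here $\mathcal E_\beta$ is entire, and for each $p$ it decays faster than any power of $|\beta|$.
\end{lemma}

\begin{proof}
For real $p<0$ the function $F$ is continuous on the closed polydisc. Cauchy's formula therefore gives
\[
c^\beta F_\beta=(2\pi)^{-d}\int_{\mathbb T}F(c\me^{\mi\theta})\me^{-\mi\beta\cdot\theta}d\theta .
\]
Insert $1=\psi+(1-\psi)$. Since $\beta\cdot\varpi=ny^Kv+\gamma\cdot\varpi$, the first part is the stated sum. The second is a Fourier coefficient of $(1-\psi)F$, which is smooth on $\mathbb T$ and entire in $p$.

Now $F_\beta$ is entire in $p$. The poles of $J$ lie on the hyperplanes $\zeta_j\in-\N$, and $M>0$, so $J(M-pQ,p)$ is meromorphic in $p$. The identity follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} (Step 3)]
Put $\zeta=M-(p+\delta)Q+\epsilon\nu$. Regularity of $\zeta$ amounts to the nonvanishing of a locally finite family of affine functions of $(\delta,\epsilon)$. By the choice of $\nu$, each has nonzero coefficient of $\epsilon$. Hence for $r_1$ small and $r_2$ much smaller, $\zeta$ is regular in every chart on the torus $|\delta|=r_1$, $|\epsilon|=r_2$. Also, no $\zeta_j$ lies in $-\N$ when $|\delta|=r_1$ and $|\epsilon|\le r_2$.

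Take the mean over $\epsilon$, and then the mean over $\delta$ using Lemma~\ref{continuation}. This shows that $c^\beta F_\beta-\mathcal E_\beta(p)$ is the mean over this torus of $\sum\me^{-\mi\beta\cdot\theta}J(\zeta,p+\delta)$.

Choose $R'>R$ so that no $\Re q_{jl}$ lies in $(R,R']$, and take $r_1,r_2$ small enough that the $\Re s_{jl}(\zeta)$ stay on the same side of $R'$ as the $\Re q_{jl}$. Theorem~\ref{FLmonomial}, with $R'$ in place of $R$, expands each $J$ uniformly on the torus and for bounded $\gamma$. Averaging gives $(\star)$.

Near $\delta=\epsilon=0$, formula \eqref{Cjl} shows that $C_{jl}$ is a holomorphic function divided by at most $d$ linear forms. At most one comes from $\Gamma$, and at most one from each $i\ne j$. In the expansion of $n^{q_{jl}-s_{jl}(\zeta)}$, the coefficient of $(\log n)^k$ is homogeneous of degree $k$ in $(\delta,\epsilon)$. So terms with $k>d$ contribute nothing to the constant term.
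\end{proof}

For smooth points we use the following published reduction.

\begin{lemma}[{\cite[Lemmas 3.4 and 3.5]{RW08}}]\label{reduction}
In the smooth setting, for every sufficiently small neighbourhood $X$ of $0\in\R^m$ there is $\epsilon_0\in(0,1)$ such that, with $\omega=\alpha_dn$,
\[
c^{n\alpha}F_{n\alpha}=(2\pi)^{1-d}\sum_{j=0}^{p-1}\frac{(\omega+1)^{\overline{p-1-j}}}{(p-1-j)!\,j!}\int_X\ut_j\,\me^{-\omega\gt}\,dt+O(\epsilon_0^n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{newton}]
Change variables by $\Psi$ in Lemma~\ref{reduction} and apply Theorem~\ref{FLnewton} to each integral.
\end{proof}

\section{The leading term}\label{sec:leading}

The formulas above do not say which term is the first nonzero one. We now settle this in low corank, with no Newton condition. We remain in the smooth setting.

The real part of $\gt''(0)$ is positive semidefinite. If $\gt''(0)v=0$, then $\Re(v^*\gt''(0)v)=0$, so the real and imaginary parts of $\gt''(0)$ both annihilate $v$. The kernel of $\gt''(0)$ is therefore spanned by real vectors. Let $\kappa$ be its dimension, the \textbf{corank}, and put $r=m-\kappa$.

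Choose orthonormal coordinates $t=(x,y)\in\R^r\times\R^\kappa$ in which the kernel is $x=0$. Then $S=\del_x^2\gt(0)$ is invertible. Let $\sqrt{\det S}$ be the product of the principal square roots of its eigenvalues. Let $x=x_0(y)$ be the holomorphic solution of $\del_x\gt=0$ with $x_0(0)=0$, and define the \textbf{reduced phase}
\[
g_0(y)=\gt(x_0(y),y)=O(|y|^3).
\]
The point $x_0(y)$ need not be real, but the reduced phase inherits the positivity of $\gt$.

\begin{lemma}\label{splitting}
We have $\Re g_0(y)>0$ for small real $y\ne0$. For $u$ analytic near $0$ there is an analytic function $U(y)$ with $U(0)=u(0)$ such that, for small neighbourhoods $X$ and $Y$ of the origin,
\[
\int_Xu\,\me^{-\omega\gt}dt=\frac{(2\pi/\omega)^{r/2}}{\sqrt{\det S}}\left(\int_YU(y)\me^{-\omega g_0(y)}dy+o(\omega^{-1})\right)
\]
as $\omega\to\infty$, provided $\kappa\ge1$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. The holomorphic Morse lemma with parameters gives coordinates $(z(x,y),y)$ with $\gt=g_0(y)+z\cdot z$. After a complex orthogonal transformation, $T=\del_xz(0)$ is the principal square root of $S/2$. For real $x$,
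\[
|\Re Tx|^2-|\Im Tx|^2=\tfrac12\Re(x\cdot Sx)\ge0,
\]
so $\Re T$ is invertible. The same holds along the segment from $S$ to the identity, so $\det\Re T>0$.

Thus $(\xi,y)=(\Re z,y)$ are positively oriented real coordinates near $0$. On the real domain write $z=\xi+\mi\eta(\xi,y)$. There
\[
\Re\gt=\Re g_0(y)+|\xi|^2-|\eta|^2 .
\]
Setting $\xi=0$ proves the first claim.

For fixed $y$, deform the chain $z=\xi+\mi\eta$, $|\xi|\le\delta$, through the chains $z=\xi+\mi\tau\eta$ with $0\le\tau\le1$. Lowering $\tau$ can only increase the real part of the phase. The boundary $|\xi|=\delta$ therefore contributes an exponentially small amount, uniformly for $|y|\le\delta$. By Stokes' theorem the integral equals, up to an exponentially small error,
\[
\int_{|y|\le\delta}\int_{|\xi|\le\delta}U_1(\xi,y)\,\me^{-\omega|\xi|^2-\omega g_0(y)}d\xi\,dy,
\]
where $U_1$ is analytic and $U_1(0)=u(0)/\det T=2^{r/2}u(0)/\sqrt{\det S}$.

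The integral of $U_1\me^{-\omega|\xi|^2}$ over $\xi$ is
\[
(\pi/\omega)^{r/2}\big(U_1(0,y)+\Delta_\xi U_1(0,y)/(4\omega)+O(\omega^{-2})\big),
\]
uniformly in $y$. The middle term contributes $o(\omega^{-1})$ inside the bracket, by dominated convergence.
\end{proof}

Suppose $\kappa\ge1$. Fix a smooth cutoff $\chi\ge0$ on $\R^\kappa$ with small support and equal to $1$ near $0$, and put
\[
Z(s)=\int\chi\,g_0^{-s}\,dy,\qquad Z_+(s)=\int\chi\,|g_0|^{-s}\,dy .
\]
Both continue meromorphically, as the proof below recalls. Let $\lambda$ be the supremum of the $s$ for which $Z_+(s)$ converges, that is, the real log canonical threshold of $|g_0|$. By Landau's theorem it is a pole of $Z_+$; let $\mu$ be its order. Since $g_0=O(|y|^3)$, we have $\lambda\le\kappa/3$.

\begin{theorem}\label{leading}
In the smooth setting suppose that $G(c)\ne0$ and $\kappa\ge1$, and that either $\kappa\le3$ or $\lambda<1$. Then $Z$ has a pole at $\lambda$, say $Z(s)\sim A(\lambda-s)^{-\ell-1}$ with $A\ne0$ and $\ell\in\N$, and
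\begin{equation}\tag{$\ddagger$}
F_{n\alpha}\sim c^{-n\alpha}\,\frac{(2\pi)^{1-d+r/2}\,G(c)\,\Gamma(\lambda)\,A}{(p-1)!\,\ell!\,(-c_d\del_dH(c))^p\sqrt{\det S}}\;(\alpha_dn)^{p-1-r/2-\lambda}(\log n)^\ell .
\end{equation}
If $\lambda<1$ then $\ell=\mu-1$. In the remaining case, $\kappa=3$ and $\lambda=1$, we have $\mu\ge2$ and $\ell\in\{\mu-2,\mu-1\}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{Hironaka} to $|g_0|^2$. As in Lemma~\ref{exist}, we obtain finitely many orthant charts. In each, $g_0$ is a nonconstant monomial times a nonvanishing function with nonnegative real part, and the hypotheses of Theorem~\ref{FLmonomial} hold.

For analytic $U$ put $Z_U(s)=\int\chi Ug_0^{-s}dy$. The charts continue $Z_U$ and $Z_+$ meromorphically, with poles only at positive rationals. Theorem~\ref{FLmonomial}(ii) gives the asymptotic expansion
\begin{equation}\label{residues}
\int\chi U\me^{-\omega g_0}dy\sim-\sum_{s>0}\Res\big(\Gamma(s)Z_U(s)\,\omega^{-s}\big).
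\end{equation}

Each $Z_U$ is holomorphic for $\Re s<\lambda$. Since $g_0$ vanishes only at $0$, the \L ojasiewicz inequality gives $|y|\le C|g_0|^{a}$ for some $a>0$. So $Z_U-U(0)Z$ is holomorphic for $\Re s<\lambda+a$.

It remains to show that $Z$ has a pole at $\lambda$ of the stated order. Indeed, \eqref{residues} is then
\[
\Big(U(0)\frac{\Gamma(\lambda)A}{\ell!}+o(1)\Big)\omega^{-\lambda}(\log\omega)^\ell .
\]
As $\lambda\le1$, this order of magnitude dominates the error in Lemma~\ref{splitting}. The terms with $j\ge1$ in Lemma~\ref{reduction} are smaller by a factor $O(1/n)$, and $(\ddagger)$ follows.

We have $|\arg g_0|\le\pi/2$. Therefore, for $0<s<\lambda$,
\begin{equation}\label{sandwich}
\cos(\pi s/2)\,Z_+(s)\le\Re Z(s)\le|Z(s)|\le Z_+(s).
\end{equation}
If $\lambda<1$, this shows that $Z$ has a pole of order exactly $\mu$.

Now let $\kappa=3$ and $\lambda=1$. Then \eqref{sandwich} shows that $|Z(s)|$ lies between constant multiples of $(1-s)^{1-\mu}$ and $(1-s)^{-\mu}$ as $s\uparrow1$. So it suffices to prove $\mu\ge2$.

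The cubic part of $g_0$ is odd and has nonnegative real part. Hence $g_0=\mi P+O(|y|^4)$ for a real cubic form $P$. This form is nonzero, since otherwise $\lambda\le3/4$. Rotate so that $P(0,0,1)\ne0$.

For $y'=(y_1,y_2)$ with $|y'|=\varrho$, the cubic $P(y',\cdot)$ has a real root $y_3^*=O(\varrho)$. For $\varrho^2\le y_3-y_3^*\le\varrho$ we then have $|g_0|\le C\varrho^2(y_3-y_3^*)$. Consequently, as $s\uparrow1$,
\[
Z_+(s)\ge C_1\int_0^\delta\varrho^{1-2s}\int_{\varrho^2}^{\varrho}\eta^{-s}\,d\eta\,d\varrho
\ge C_1\int_0^\delta\varrho^{3-4s}\log(1/\varrho)\,d\varrho\ge\frac{C_2}{(1-s)^2},
\]
with $C_1,C_2>0$. Thus $\mu\ge2$.
\end{proof}

Since $\kappa\le d-1$, and the case $\kappa=0$ is covered by \cite{RW08}, we obtain the following.

\begin{corollary}
In the smooth setting, if $d\le4$ and $G(c)\ne0$, then $F_{n\alpha}\sim b\,c^{-n\alpha}n^q(\log n)^\ell$ for some $b\ne0$, $q\in\Q$ and $\ell\in\N$.
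\end{corollary}

Example~\ref{sharp} shows that the exponent in $(\ddagger)$ can be wrong when $\kappa=4$. We do not determine when the expansion is nonzero for $\kappa\ge4$ and $\lambda\ge1$.

\section{Examples}\label{sec:examples}

Each example has the form $F=1/(1-x_dP(x_1,\dots,x_m))$. The polynomial $P$ satisfies $P(\one)=1$, and $|P|<1$ elsewhere on the unit torus. By the maximum principle $c=\one$ is strictly minimal. It is smooth, and $\ut_0=1$. In the first two examples we write
\[
s_j=(2-x_j-x_j^{-1})/4=\sin^2(t_j/2)
\]
and use the coordinates $\tau_j=\sin(t_j/2)$. In these, $u_0=4\prod_j(1-\tau_j^2)^{-1/2}$.

\begin{example}[$d=3$, a logarithmic term]
Let $P=x_1^3x_2^3\big(1-\frac12(s_1s_2+s_1^3+s_2^3)\big)$ and $\alpha=(3,3,1)$. Then
\[
g=-\log\big(1-\tfrac12(\tau_1^2\tau_2^2+\tau_1^6+\tau_2^6)\big),
\]
whose Hessian is zero. There are two compact facets, exchanged by symmetry. One has $\rho_\sigma=(1,2)$, $N_\sigma=6$ and $g_\sigma=\frac12(\tau_1^2\tau_2^2+\tau_1^6)$. For $a$ with even entries, \eqref{gammas} gives
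\[
\Phi_\sigma(a,z)=\tfrac13\,2^{\eta_1+\eta_2}\Gamma(\eta_1)\Gamma(\eta_2),\qquad\eta_1=\frac{z_2+a_2}{2},\quad\eta_2=\frac{z_1+a_1-z_2-a_2}{6}.
\]
For $k<6$ only $l=0$ and even $k$ contribute. At $k=0$ the poles of the two facets cancel and leave a logarithm. With $\gamma_E$ denoting Euler's constant, $(\dagger)$ gives
\[
F_{n\alpha}=\frac1{\pi^{3/2}}\left(\frac{\sqrt2}{3}\,\frac{\log(32n)+\gamma_E}{n^{1/2}}+\frac{2^{5/6}\,\Gamma(4/3)}{n^{5/6}}-\frac{\Gamma(2/3)}{2^{5/6}\,n^{7/6}}\right)+O\!\left(\frac{\log n}{n^{3/2}}\right).
\]
\end{example}

\begin{example}[$d=3$, a complex phase]
Let
\[
P=x_1^2x_2^2\big(1-\tfrac12(s_1^2+s_2^2)-\tfrac14s_1(x_2-x_2^{-1})\big),\qquad\alpha=(2,2,1).
\]
On the torus $|P|^2\le1-\frac14s_1^2-\frac12s_2^2$. The terms of $g$ on the compact faces are $\mi\tau_1^2\tau_2+\frac12(\tau_1^4+\tau_2^4)$.

The facet with $\rho_\sigma=(3,2)$ and $N_\sigma=8$ has $\Phi_\sigma(0,\one)=2^{-11/8}\sqrt\pi\,\Gamma(1/8)$, and its terms with $k=1,2,3$ vanish. The facet with $\rho_\sigma=(1,2)$ and $N_\sigma=4$ offers a term of order $n^{-3/4}$. Its coefficient contains the factor $\cos(\pi z_2/2)$ and vanishes at $z=\one$, and the term with $k=1$ is absent. Hence
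\[
F_{n\alpha}=\frac{2^{5/8}\,\Gamma(1/8)}{4\pi^{3/2}}\,n^{-5/8}+O(n^{-9/8}).
\]
\end{example}

\begin{example}[$d=5$, corank four]\label{sharp}
Let $P_0(x)=(-1+6x+3x^2)/8$, so that $|P_0(\me^{\mi t})|^2=1-\frac34\sin^4(t/2)$. Take $P=\prod_{j\le4}P_0(x_j)$ and $\alpha=(3,3,3,3,2)$. Then
\[
g_0=\gt=\tfrac{\mi}{16}\textstyle\sum_jt_j^3+O(|t|^4).
\]
There is one compact facet, and $\Phi_\sigma(0,\one)=(16^{1/3}\sqrt3\,\Gamma(4/3))^4\ne0$. So $F_{n\alpha}$ has exact order $n^{-4/3}$.

On the other hand, in the shell $\varrho\le|t|\le2\varrho$ the set where $|\sum t_j^3|\le\varrho^4$ has volume at least a constant times $\varrho^5$. On that set $g_0=O(\varrho^4)$. Thus $|g_0|^{-5/4}$ is not integrable, and $\lambda\le5/4<4/3$. The bound $\kappa\le3$ in Theorem~\ref{leading} is therefore best possible.
\end{example}

\section{Asymptotics of Fourier--Laplace integrals}\label{sec:analysis}

We quote Hironaka's theorem in the following form.

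\begin{theorem}[{\cite{Hir64}; see \cite[Theorem 2.3]{Wat09}}]\label{Hironaka}
Let $\phi\not\equiv0$ be a real-valued analytic function near $0\in\R^m$ with $\phi(0)=0$. There are a neighbourhood $X$ of $0$, an $m$-dimensional real-analytic manifold $Y$, and a proper analytic map $\varpi:Y\to X$ that is an isomorphism over $X\setminus\phi^{-1}(0)$, with the following property. Every point of $\varpi^{-1}(0)$ is the origin of coordinates in which $\phi\circ\varpi$ and $\det\varpi'$ are monomials times nonvanishing analytic functions.
\end{theorem}

The next theorem handles a single chart. It allows $w$ to vanish, which is needed for Theorem~\ref{newton}.

\begin{theorem}\label{FLmonomial}
Let $K\in\N^m$ and $B\in C_c^\infty([0,\infty)^m)$. Let $w$ be smooth near $\supp B$ in $[0,\infty)^m$, and suppose that there $\Re w\ge0$ and the vector $V=(K_jw+y_j\del_jw)_j$ is nonzero. Put $f=y^Kw$ and, for $\Re\zeta>0$ and $\Re s<0$,
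\[
J(\omega,\zeta)=\int y^\zeta B\,\me^{-\omega f}\frac{dy}y,\qquad Z(s,\zeta)=\int y^\zeta B\,f^{-s}\frac{dy}y .
\]
\begin{enumerate}
\item[(i)] Both continue meromorphically. The poles of $J$ lie on the hyperplanes $\zeta_j\in-\N$. Those of $Z$ are at most simple and lie on the hyperplanes $\zeta_j-sK_j\in-\N$.
\item[(ii)] Suppose that no $\zeta_j$ lies in $-\N$, and that $R>0$ is not the real part of any $s_{jl}(\zeta)$. Then as $\omega\to\infty$,
\[
J(\omega,\zeta)=-\sum\Res\big(\Gamma(s)Z(s,\zeta)\omega^{-s}\big)+O(\omega^{-R}),
\]
where the sum is over the distinct points $s=s_{jl}(\zeta)$ with real part less than $R$. The estimate is locally uniform in $\zeta$, and uniform for $B$ in bounded subsets of $C^\infty$ supported in a fixed compact set on which the hypotheses hold.
\item[(iii)] For regular $\zeta$ the term at $s_{jl}$ is $C_{jl}(\zeta)\omega^{-s_{jl}(\zeta)}$. The function $C_{jl}$ is meromorphic on $\C^m$ and holomorphic at regular points. If $w$ has no zeros, it is given by \eqref{Cjl}.
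\end{enumerate}
\end{theorem}

\begin{proof}
For $\phi\in C_c^{mL}([0,\infty)^m)$, integration by parts gives
\begin{equation}\label{parts}
\int y^\zeta\phi\,\frac{dy}y=\frac{(-1)^{mL}}{\prod_j\prod_{l<L}(\zeta_j+l)}\int y^{\zeta+L\one}(\del_1\cdots\del_m)^L\phi\,\frac{dy}y .
\end{equation}
This continues $J$.

The vector field $\X=y^{-K}|V|^{-2}\sum_j\overline{V_j}\,y_j\del_j$ satisfies $\X f=1$. Its transpose with respect to $dy/y$ satisfies
\[
(\X^t)^k(y^\zeta B)=y^{\zeta-kK}B_k(y,\zeta),
\]
where $B_k$ is smooth, supported in $\supp B$, and polynomial in $\zeta$. For $\Re s<0$ the function $f^{k-s}$ is $C^k$. So for large $\Re\zeta$,
\begin{equation}\label{Zk}
(1-s)\cdots(k-s)\,Z(s,\zeta)=Z_k(s,\zeta):=\int y^{\zeta-sK}B_k\,w^{k-s}\,\frac{dy}y .
\end{equation}

Let $\Re s$ and $\zeta$ range over compact sets. Choose $L$ with $\Re(\zeta_j-sK_j)>1-L$ for all $j$, and then $k>\Re s+mL+1$. Then $w^{k-s}$ is $C^{mL}$. Since $|\arg w|\le\pi/2$, its $C^{mL}$ norm is $O\big((1+|s|)^{mL}\me^{\pi|\Im s|/2}\big)$. Thus \eqref{parts} continues $Z_k$, with poles as in (i).

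For $i\in\{1,\dots,k\}$ and large $\Re\zeta$ we have $Z_k(i,\zeta)=\int y^\zeta B\,\X^k(f^{k-i})\,dy/y=0$. Dividing by $(1-s)\cdots(k-s)$ therefore creates no new poles, which proves (i).

Moreover $\Gamma(s)Z=(-1)^k\Gamma(s-k)Z_k$. By Stirling's formula this is $O(|\Im s|^{\Re s+mL-k-1/2})$ as $|\Im s|\to\infty$. As $k$ is arbitrary, $\Gamma(s)Z$ decays rapidly in vertical strips, with the uniformity stated in (ii).

Next let $R>0$ be a noninteger and $k>R+1$. For $\Re x\ge0$ we have the absolutely convergent Mellin--Barnes integral
\[
T(x):=\me^{-x}-\sum_{0\le i<k-R}\frac{(-x)^i}{i!}=\frac1{2\pi\mi}\int_{\Re s=R}\Gamma(s-k)\,x^{k-s}\,ds .
\]
The subtracted polynomial has degree less than $k$, so $\X^k\big(T(\omega f)\big)=(-\omega)^k\me^{-\omega f}$. For large $\Re\zeta$, integration by parts, Fubini's theorem and \eqref{Zk} now give
\begin{equation}\label{MB}
J(\omega,\zeta)=\frac1{2\pi\mi}\int_{\Re s=R}\Gamma(s)Z(s,\zeta)\,\omega^{-s}\,ds .
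\end{equation}

For any $\zeta$ and $R$ as in (ii), let $J^*$ be the right side of \eqref{MB} minus the sum of residues in (ii). By the residue theorem $J^*$ does not depend on $R$. Since no $\zeta_j$ lies in $-\N$, the points $s_{jl}(\zeta)$ avoid the poles of $\Gamma$. Locally in $\zeta$ the sum of residues is thus an integral over fixed small circles. Hence $J^*$ is holomorphic on the connected set $(\C\setminus(-\N))^m$. It equals $J$ for large $\Re\zeta$, and so everywhere on this set. The line integral is $O(\omega^{-R})$, which proves (ii).

For regular $\zeta$ the poles are simple, and \eqref{parts} and \eqref{Zk} show that their residues have the stated dependence on $\zeta$. If $w$ has no zeros, then $Bw^{-s}$ is smooth, and Taylor expansion in $y_j$ gives \eqref{Cjl}.
\end{proof}

The last theorem removes the charts. Its proof first shows that only facets contribute. It then identifies the terms of a given facet by moving $z$ to a region where that facet dominates all the others.

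\begin{theorem}\label{FLnewton}
Let $g$ be Newton nondegenerate, as in Definition~\ref{polyhedron}. The integral $\Phi_\sigma(a,z)$ exists when $a+\Re z$ is interior to the cone spanned by $\sigma$. It continues meromorphically in $z$, with poles on hyperplanes with rational normals. For $u$ analytic near $0$, a small neighbourhood $X$ of $0$, and $R>0$,
\[
\int_Xu\,\me^{-\omega g}dt=\sum_\sigma\sum_{0\le k<RN_\sigma}\CT_\epsilon\Big(\omega^{-(\rho_\sigma\cdot z+k)/N_\sigma}L_{\sigma,k}(u,z)\Big)+O(\omega^{-R})
\]
as $\omega\to\infty$, where $z=\one+\epsilon\nu$.
\end{theorem}

\begin{proof}
At the cost of an exponentially small error we may insert a smooth cutoff $\chi$ with small support that equals $1$ near $0$. The hypotheses are invariant under changes of sign of the $t_j$, so it suffices to treat the positive orthant. Let $\Phi_\sigma^+$ and $L^+_{\sigma,k}$ be the contributions of that orthant, and put
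\[
I(\omega,z)=\int_{\R_+^m}t^z\chi u\,\me^{-\omega g}\,\frac{dt}t\qquad(\Re z>0).
\]

\emph{Step 1: the form of the expansion.}
Subdivide the normal fan of $\Newt$ into simplicial cones without adding rays. Since $\Newt$ meets every axis, each facet is compact or lies in a coordinate hyperplane.

Let $\mathcal C$ be a maximal cone, with primitive generators $\rho_1,\dots,\rho_m$. Put $K_j=\min_{a\in\Newt}\rho_j\cdot a$. Then $K_j=N_\sigma$ if $\rho_j=\rho_\sigma$ for a compact facet $\sigma$, and $K_j=0$ otherwise. Define $t(y)$ by $t^a=\prod_jy_j^{\rho_j\cdot a}$. Then $g=y^Kw(y)$ with $w$ analytic and $\Re w\ge0$. Also $t^z\,dt/t$ is a constant times $y^\zeta dy/y$, where $\zeta_j=\rho_j\cdot z$.

Convolve the indicator function of $\mathcal C$ with a fixed mollifier, and evaluate the result at $-\log t$ to get a function $\psi_{\mathcal C}$. These functions sum to $1$ for small $t$. Each vanishes when some $y_j$ is large, and is independent of $y_j$ when $y_j$ is small. So $\psi_{\mathcal C}\in C_c^\infty([0,\infty)^m)$ as a function of $y$.

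We check that $V\ne0$ at every $y\ge0$ with $t(y)=0$. The equations $\rho_j\cdot a=K_j$, for those $j$ with $y_j=0$, define a face $\tau$ of $\Newt$. This face is compact, because $t(y)=0$ forces the sum of these $\rho_j$ to have positive entries. Let $y'$ be $y$ with its zero entries replaced by $1$. Then
\[
V_j(y)=(y')^{-K}\sum_i(\rho_j)_i\,(t_i\del_ig_\tau)(t(y')).
\]
The $\rho_j$ are linearly independent, so Newton nondegeneracy gives $V(y)\ne0$. By compactness, $V\ne0$ near the support of $\psi_{\mathcal C}\,\chi(t(y))$ if $\supp\chi$ is small enough.

Apply Theorem~\ref{FLmonomial} to each cone. For $z$ outside a locally finite union of hyperplanes with rational normals we obtain, locally uniformly,
\begin{equation}\label{form}
I(\omega,z)\sim\sum_\sigma\sum_{k\ge0}C_{\sigma,k}(z)\,\omega^{-(\rho_\sigma\cdot z+k)/N_\sigma}.
\end{equation}
The $C_{\sigma,k}$ are meromorphic on $\C^m$, with poles only on those hyperplanes.

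\emph{Step 2: an estimate.}
Put $t=\me^x$, and let $\M=\sum t^v$, summed over the vertices $v$ of $\Newt$. On the support of $\psi_{\mathcal C}$ the function $\M$ is comparable to $y^K$. So Step 1 gives, near $\supp\chi$,
\begin{equation}\label{symbol}
|\del_x^ig|\le C_i\M\quad(i\in\N^m),\qquad|\nabla_xg|\ge C^{-1}\M .
\end{equation}

Fix $\sigma$, and write $\rho=\rho_\sigma$, $N=N_\sigma$ and $\eta=\omega^{-1/N}$. Let $\eta^\rho t=(\eta^{\rho_j}t_j)_j$, and let $\M_\sigma$ be the sum of $t^v$ over the vertices of $\sigma$. The rescaled functions $g^\eta=\omega g(\eta^\rho t)$ and $\M^\eta=\omega\M(\eta^\rho t)$ satisfy \eqref{symbol} with the same constants, and $\M^\eta\ge\M_\sigma$. Letting $\eta\to0$ shows that $g_\sigma$ and $\M_\sigma$ satisfy \eqref{symbol} for all $x\in\R^m$, and that $\Re g_\sigma\ge0$.

Let $\phi$ be $g^\eta$ or $g_\sigma$. The operator $(1+|\nabla\phi|^2)^{-1}(1-\overline{\nabla\phi}\cdot\nabla)$ fixes $\me^{-\phi}$. Its coefficients and all their derivatives are $O((1+\M_\sigma)^{-1})$.

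Suppose that the closed ball of radius $D>0$ about $\Re z$ lies in the interior of the cone spanned by $\sigma$. For large $k_0$ this ball lies in $k_0\operatorname{conv}(\sigma\cup\{0\})$. Every $q$ in the latter set satisfies $\me^{q\cdot x}\le(1+\M_\sigma)^{k_0}$. Take $q=\Re z+Dx/|x|$ and integrate by parts $k_0$ times to get
\begin{equation}\label{osc}
\left|\int b\,\me^{z\cdot x-\phi}dx\right|\le C\int\max_{|i|\le k_0}|\del^ib|\;\me^{-D|x|}\,dx,
\end{equation}
with $C$ independent of $\eta$. This holds for compactly supported $b$. For $\phi=g^\eta$ we require $b$ to be supported where $\eta^\rho\me^x\in\supp\chi$. It is then enough that $b$ have bounded derivatives, since $\Re z>0$ removes the boundary terms.

In particular, \eqref{osc} shows that $\Phi^+_\sigma(0,z)$ exists, is independent of the cutoffs, and is holomorphic. Note that $\Phi_\sigma^+(a,z)=\Phi_\sigma^+(0,z+a)$.

\emph{Step 3: expansion deep in the cone.}
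Fix $L\in\N_+$, put $A=N+1$, and suppose $D\ge6AL$. Rescaling gives
\[
\omega^{\rho\cdot z/N}I(\omega,z)=\int b\,\me^{z\cdot x-g^\eta}dx,\qquad b(x)=(\chi u)(\eta^\rho\me^x).
\]

Every exponent $a$ occurring in $g-g_\sigma$ satisfies $\sum_ja_j\le\rho\cdot a\le A(\rho\cdot a-N)$. Hence, for a small $c_0>0$, the function
\[
W(\eta,x)=u(\eta^\rho\me^x)\exp\big(-\eta^{-N}(g-g_\sigma)(\eta^\rho\me^x)\big)
\]
is holomorphic and bounded for complex $(\eta,x)$ with $|\eta|<c_0\me^{-A|x|}$. Write $W=\sum_{k<L}\eta^kP_k(x)+W_L$, where
\[
P_k(x)=\sum_{l=0}^k\frac{(-1)^l}{l!}\sum_{\rho\cdot a=k+lN}[t^a]\big(u(g-g_\sigma)^l\big)\,\me^{a\cdot x}.
\]
By Cauchy's inequalities, $P_k$ and its derivatives are $O(\me^{Ak|x|})$. Likewise $W_L$ and its $x$-derivatives are $O(\eta^L\me^{AL|x|})$ wherever $\eta\me^{A|x|}$ is small.

Choose a cutoff $\vartheta(x)$, with derivatives bounded uniformly in $\eta$, that equals $1$ for $|x|\le\log(1/\eta)/(4A)$ and vanishes for $|x|\ge\log(1/\eta)/(2A)$. For small $\eta$ we have $\vartheta b\,\me^{-g^\eta}=\vartheta W\me^{-g_\sigma}$. By \eqref{osc}, each of the following contributes $O(\eta^L)$:
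\begin{itemize}
\item the amplitude $(1-\vartheta)b$, with phase $g^\eta$;
\item the amplitude $\vartheta W_L$, with phase $g_\sigma$;
\item the amplitudes $(1-\vartheta)P_k$ for $k<L$, with phase $g_\sigma$, taken as oscillatory integrals.
\end{itemize}
Therefore
\begin{equation}\label{deep}
I(\omega,z)=\omega^{-\rho\cdot z/N}\Big(\sum_{k<L}\omega^{-k/N}L^+_{\sigma,k}(u,z)+O(\omega^{-L/N})\Big).
\end{equation}

\emph{Step 4: comparison.}
Take $z_0$ in the relative interior of $\sigma$. Then $\rho\cdot z_0/N=1$, while $\rho_{\sigma'}\cdot z_0/N_{\sigma'}>1$ for every other compact facet $\sigma'$. For $z$ near a sufficiently large multiple of $z_0$, Step 3 applies. For such $z$ all terms of \eqref{form} from other facets are $O(|\omega^{-(\rho\cdot z+L)/N}|)$.

Comparing \eqref{form} with \eqref{deep} gives $C_{\sigma,k}(z)=L^+_{\sigma,k}(u,z)$ for $k<L$ on a nonempty open set. The case $u=1$, $k=0$ continues $\Phi_\sigma^+$ meromorphically, with poles as claimed. As $L$ is arbitrary, the identity then holds for all $k$ and $z$.

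Finally, $I(\omega,z)$ is holomorphic near $z=\one$. So $I(\omega,\one)$ is the mean of $I(\omega,\one+\epsilon\nu)$ over a small circle, which avoids the exceptional hyperplanes. On this circle \eqref{form} is uniform, and its terms with $k\ge RN_\sigma$ are $O(\omega^{-R})$. Averaging, and summing over the orthants, completes the proof.
\end{proof}

\end{document}
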